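\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\newcommand{\n}{^{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
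\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Global action-angle coordinates for arbitrary chains of subgroups and for geodesic flows on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}\footnotetext{\emph{Keywords:} Gelfand-Zeitlin systems, homogeneous spaces, geodesic flows, Newton-Okounkov bodies}}

\begin{abstract}
A chain of subgroups of a compact semisimple Lie group $K$ defines commuting functions with periodic flows on $\operatorname{Lie}(K)^*$. These form a completely integrable system only for very special chains, such as those of Gelfand and Zeitlin.

We prove that for every chain they can be completed to real analytic action-angle coordinates, which identify an open subset of full measure with the product of a convex cone and a torus. We obtain coordinates of the same kind for the geodesic flow of every normal homogeneous space and every biquotient of $K$. Outside a set of arbitrarily small measure, all these coordinates can be chosen to be algebraic functions. No multiplicity-freeness or finite generation is assumed. The proof concentrates the symplectic volume of a K\"ahler cone near a single torus orbit.
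\end{abstract}

\section{Introduction}

Let $K$ be a compact, connected and simply connected Lie group with Lie algebra $\kk$, of rank $r$ and dimension $r+2m$. Consider a chain of closed connected subgroups
\begin{equation}\label{chain}
K=K_0\supset K_1\supset\dots\supset K_l=\{e\}.
\end{equation}
For $x\in\kk^*$, the restriction $x|_{\kk_j}$ is conjugate to a unique point $\lambda_j(x)$ in the closed positive Weyl chamber of $K_j$. The components of the maps $\lambda_j$ are the \emph{Thimm functions} of the chain. Where they are smooth, they Poisson commute and generate a torus action \cite{Th,GS1,GS2}. For the standard chains of unitary and orthogonal groups they are the action variables of the Gelfand-Zeitlin system, and an open dense subset of $\kk^*$ becomes the product of a convex cone and a torus. For most chains there are too few of them.

Finding such coordinates in all Lie types is the aim of the program of Alekseev, Hoffman, Lane and Li \cite{ALL,AHLL1,AHLL2}, which is based on Poisson-Lie groups. It was reached by Hoffman and Lane with toric degenerations.

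\begin{Thm}[{\cite[Theorem 1.1]{HL}}]\label{HLtheorem}
There is a completely integrable system $F\colon\kk^*\to\R^{r+m}$ with the following property. For every connected Hamiltonian $K$-manifold with moment map $\mu$, the map $F\circ\mu$ generates a torus action on an open dense subset. This action is completely integrable if and only if the action of $K$ is multiplicity-free.
\end{Thm}

Two problems from the origins of the subject are left untouched by this theorem, because both involve multiplicities. One is to complete the Thimm functions of a \emph{given} chain. The other, which motivated \cite{Th,GS2}, is to integrate geodesic flows on homogeneous spaces $K/H$. The action of $K$ on $T^*(K/H)$ is multiplicity-free only when $H$ is spherical.

\begin{Ex}
Take $\SU(3)\supset\SO(3)\supset\SO(2)\supset\{e\}$. Apart from the Casimirs, the Thimm functions are the length and one component of the angular momentum $x|_{\mathfrak{so}(3)}$. Regular coadjoint orbits have dimension six, so one action variable is missing, and one would like it to be $\SO(3)$-invariant. This is the classical form of the missing label problem of atomic and nuclear physics. On the quantum side, the representation of spin $2$ occurs twice in the $27$-dimensional representation of $\SU(3)$.
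\end{Ex}

Our main result supplies the missing variables for every chain. Let $\TT^m=(\R/2\pi\Z)^m$. Give $\R^{r+m}\times\TT^m$ the constant Poisson structure for which $I_1,\dots,I_r$ are Casimirs and $(I_{r+i},\varphi_i)$ are canonically conjugate pairs.

\begin{Thm}[Main Theorem]\label{maintheorem}
For every chain \eqref{chain} there are an open convex cone $\cC\subset\R^{r+m}$, an open conic subset $U\subset\kk^*$ of full measure, and a real analytic Poisson isomorphism
\[
(I,\varphi)\colon U\to\cC\times\TT^m,
\]
with $I$ homogeneous of degree one, such that:
\begin{enumerate}
\item The Thimm functions of the chain are linear functions of $I$.
\item The space of linear functions of $I$ is a sum $\mathcal I_0+\dots+\mathcal I_{l-1}$, where the elements of $\mathcal I_j$ are pulled back from $K_{j+1}$-invariant functions on an open subset of $\kk_j^*$.
\item The cone $\cC$ is the interior of the cone spanned by a semigroup $\Gamma\subset\Z^{r+m}$. For dominant weights $\lambda_j$ of the groups $K_j$, the number of points of $\Gamma$ at which the linear functions in {\rm(1)} take the values $\lambda_j$ is the product of branching multiplicities $\prod_j[V_{\lambda_j}:V_{\lambda_{j+1}}]$.
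\end{enumerate}
\end{Thm}

Thus the points of $\Gamma$ play the role of Gelfand-Zeitlin patterns. To state the result on geodesic flows, recall that a \emph{biquotient} $Q$ of $K$ is the orbit space of a compact group of two-sided translations which acts freely on $K$. A bi-invariant metric on $K$ descends to $Q$. All normal homogeneous spaces $K/H$, with $H$ any closed subgroup, are of this form.

\begin{Thm}\label{geodesic}
Let $Q$ be a biquotient of $K$ of dimension $n>0$. There are an open convex cone $\cC\subset\R^n$, an open conic subset $U\subset T^*Q$ of full measure, and a real analytic diffeomorphism $(I,\theta)\colon U\to\cC\times\TT^n$ such that the canonical one-form is $\sum I_i\,d\theta_i$ and the kinetic energy is a quadratic form in $I$.

In particular, the geodesic flow has smooth commuting integrals $F\colon T^*Q\setminus0\to\R^n$ such that $F\n(0)$ has measure zero and every other non-empty fiber is a single regular Liouville torus.
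\end{Thm}

The Gelfand-Zeitlin functions are eigenvalues, and so they are algebraic. This feature also survives in general, once a small set is discarded. A map is \emph{Nash} if it is real analytic and its components are algebraic functions.

\begin{Thm}\label{algebraic}
In Theorem \ref{maintheorem} or \ref{geodesic}, let $\cC'$ be an open convex polyhedral cone with $\overline{\cC'}\subset\cC\cup\{0\}$. Then there are Nash coordinates $U'\to\cC'\times\TT^m$ (respectively, $U'\to\cC'\times\TT^n$) on an open conic subset $U'$ which have all the properties stated for the coordinates on $U$. As $\cC'$ exhausts $\cC$, the measure of the complement of $U'$ in the unit ball (respectively, the unit codisc bundle) tends to zero.
\end{Thm}

In two respects these results are weaker than those of \cite{HL}. We do not claim that $\cC$ is polyhedral, or that $I$ extends continuously to the complement of $U$.

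The rest of the paper provides the ingredients of the proofs, which we assemble below. Section \ref{section2} recalls K\"ahler cones and their Newton-Okounkov cones. In Section \ref{section3} we deform the symplectic form of a K\"ahler cone $X$, with a parameter $s\to-\infty$, so that its volume concentrates near one torus orbit and the rescaled form becomes toric. This gives a chart $\cC\times\TT^n$ of full measure in $X$ (Proposition \ref{coneprop}). Section \ref{section4} shows that cotangent bundles of biquotients and symplectic cross-sections agree with K\"ahler cones outside a set of measure zero (Proposition \ref{chartprop}). Section \ref{section5} approximates charts by Nash charts (Proposition \ref{nashprop}).

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Write $\kk_j=\mathfrak l_j\oplus\mathfrak z_j$ with $\mathfrak l_j$ semisimple and $\mathfrak z_j$ central. Let $L_j$ be the simply connected group with Lie algebra $\mathfrak l_j$, with maximal torus $T_j$ and open positive chamber $\ft^*_{j,+}$. Put
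\[
\cB_j=L_j\times\ft^*_{j,+},\qquad\alpha=\langle\lambda,k\n dk\rangle .
\]
The map $(k,\lambda)\mapsto k\lambda$ identifies the Poisson manifold $\cB_j/T_j$ with the regular part of $\mathfrak l_j^*$. Let $Z_{j+1}\subset L_j$ be the torus whose Lie algebra is the projection of $\mathfrak z_{j+1}$ to $\mathfrak l_j$. By Corollary \ref{paircor}, $\cB_j$ has an open subset of full measure of the form
\begin{equation}\label{step}
L_{j+1}\times_{T_{j+1}}(\cC_j\times\TT^{n_j}),\qquad
\alpha=\langle p_j(I^{(j)}),k\n dk\rangle+\langle I^{(j)},d\theta^{(j)}\rangle .
\end{equation}
Here $\cC_j$ is the interior of the cone spanned by a semigroup $\Gamma_j\subset\Z^{n_j}$. The tori $T_j$, $Z_{j+1}$ and $T_{j+1}$ act through homomorphisms to $\TT^{n_j}$, and the moment map $p_j\colon\cC_j\to\ft^*_{j+1,+}$ of $T_{j+1}$ is linear and open. If $L_j$ is trivial, we take $n_j=0$.

By descending induction we construct an open subset $W_j\subset\cB_j$ of full measure and an isomorphism $W_j\cong\mathcal D_j\times\mathbb S_j$. Here $\mathbb S_j\supset T_j$ is a torus, $\mathcal D_j\subset\operatorname{Lie}(\mathbb S_j)^*$ is an open convex cone, and $\alpha=\langle I,d\theta\rangle$. Start with the point $W_l=\cB_l$. Given $W_{j+1}$, let $W_j$ consist of the points $[k,I^{(j)},\theta^{(j)}]$ of \eqref{step} with $(k,p_j(I^{(j)}))\in W_{j+1}$. It has full measure because $p_j$ is a submersion. By \eqref{step}, it has the required form with
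\[
\mathcal D_j=\mathcal D_{j+1}\times_{\ft_{j+1}^*}\cC_j,\qquad\mathbb S_j=(\mathbb S_{j+1}\times\TT^{n_j})/T_{j+1}.
\]
Split $\mathbb S_0=T_0\times\TT^m$, and set $U=W_0/T_0$ and $\cC=\mathcal D_0$.

Let $\mathcal I_j$ be spanned by the components of $I^{(j)}$. They are invariant under $T_j$, $L_{j+1}$ and $Z_{j+1}$, which gives (2). The $\ft_j^*$-component of $\lambda_j$ is the moment map of $T_j$, so it is linear in $I^{(j)}$. For $\zeta\in\mathfrak z_{j+1}$, write $\zeta=\zeta'+\zeta''\in\mathfrak l_j\oplus\mathfrak z_j$. Then $\langle x,\zeta'\rangle$ is a component of the moment map of $Z_{j+1}$, and $\langle x,\zeta''\rangle$ is linear in $I$ by induction on $j$. This gives (1).

Finally, let $\Gamma$ be the fiber product of the $\Gamma_j$ over the spaces $\ft_j^*$. Every rational point of $\cC_j$ has a multiple in $\Gamma_j$, so $\cC$ is the interior of the cone spanned by $\Gamma$. Prescribing $\lambda_j$ and $\lambda_{j+1}$ prescribes a weight of $T_j\times Z_{j+1}\times T_{j+1}$, unless their central characters are incompatible, in which case both numbers in (3) vanish. So (3) follows from the count in Corollary \ref{paircor}.
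\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
Apply Proposition \ref{chartprop}(a) with $Y=\{0\}$, so that $M=T^*Q$. The kinetic energy is $\frac12|\lambda|^2$, and $\lambda$ is linear in $I$. For the last assertion, choose smooth functions $\chi_j\geqslant0$ on $\cC$, homogeneous of degree zero, supported in cones with compact base, and without a common zero. Each map $\chi_j(I)I$ extends smoothly by zero to $T^*Q\setminus0$. Take $F=\sum\varepsilon_j\chi_j(I)I$, with $\varepsilon_j>0$ decreasing so fast that the series converges in $C^\infty$. On $U$, the map $F$ is the composition of $I$ with a diffeomorphism of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
For $T^*Q$, apply Proposition \ref{nashprop} to the open set $M^\circ$ of Lemma \ref{isolemma}, with the trivial group in place of $K$. For a chain, apply it to each chart \eqref{step}, with the group $L_{j+1}$ acting on $M^\circ\cap\cB_j$, and use polyhedral subcones of the $\cC_j$ which contain the projections of $\cC'$. This is allowed by Example \ref{cotex}. The construction of $W_j$ preserves the Nash property. The measure of $U'$ in the unit ball equals that of $I\n(\cC')\subset U$, since the norm and the measure have the same expressions in both systems of coordinates.
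\end{proof}

We close with some comments on related work. The starting point of this paper is the theorem of \cite{AHLL1} that the volume of a family of isotopic symplectic forms $\omega^s_\xi$ on $K/T$ concentrates at a point as $s\to-\infty$. Poisson-Lie theory does not provide such a family for a general subgroup, and we build it from K\"ahler potentials. In doing so we use the rescaling and the regularized maximum of Witt Nystr\"om \cite{WN}. He and Kaveh \cite{Kav} obtained toric charts covering all but an arbitrarily small volume of a smooth projective variety, and \cite{AHLL2} gives such charts for multiplicity-free spaces. The dense charts of \cite{HK,HL} require a toric degeneration, that is, a finitely generated value semigroup. We know of no such degeneration for the branching algebra of a general pair of groups.

Bolsinov and Jovanovi\'c \cite{BJ1} proved that geodesic flows on homogeneous spaces and on biquotients $H_1\backslash K/H_2$ have commuting smooth integrals, by patching integrals over countably many disjoint balls. Theorem \ref{geodesic} replaces these by a single convex chart. The polynomial form of the Mishchenko-Fomenko conjecture asks for integrals on $T^*(K/H)$ which are polynomial in the momenta \cite{BJ2}. We do not settle it: the integrals in Theorem \ref{algebraic} are algebraic, but they need not be rational or globally defined.

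\section{Background}\label{section2}

Fix a maximal torus $T\subset K$ and an open positive chamber $\ft_+^*$. Let $\omega_1,\dots,\omega_r$ be the fundamental weights, and write $\lambda=\sum\lambda^i\omega_i$. Let $V_i$ be the fundamental unitary representations, $v_i\in V_i$ unit highest weight vectors, and $\Pi_i$ the orthogonal projection onto $\CC v_i$. Faces $\sigma$ of the closed chamber are relatively open, and $K_\sigma$ denotes their stabilizer. The common stabilizer of the vectors $v_i$ with $\lambda^i>0$ on $\sigma$ is the connected group $[K_\sigma,K_\sigma]$, and the common stabilizer of their lines is $K_\sigma$ \cite[Section 6]{GJS}.

We use standard facts on semi-algebraic sets and Nash manifolds \cite{BCR}. In particular, a smooth semi-algebraic map is Nash, the implicit function theorem holds for Nash maps, and a smooth map between Nash manifolds is a $C^\infty$-limit of Nash maps near any compact set.

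\subsection{Symplectic cones}\label{section 2.1}

A \emph{symplectic cone} $(M,\alpha)$ is a manifold with a one-form $\alpha$ such that $d\alpha$ is symplectic and the vector field $E$ defined by $\iota_Ed\alpha=\alpha$ generates a free and proper action of $\R_+$. Note that $\alpha(E)=0$. An $\R_+$-invariant subset has \emph{compact base} if its image in $M/\R_+$ is compact. An action which preserves $\alpha$ has the moment map $\langle\mu,\zeta\rangle=\alpha(\zeta_M)$. The vector fields which preserve $\alpha$ are the Hamiltonian vector fields of the homogeneous functions of degree one. A \emph{chart} of $M$ is an open embedding $\cC\times\TT^n\to M$, with $\cC\subset\R^n\setminus0$ an open convex cone, which pulls back $\alpha$ to $\langle I,d\theta\rangle$.

Moser's argument takes the following form. Let $\alpha_s$ be a family of symplectic cone structures with the same $E$, and define $v_s$ by $\iota_{v_s}d\alpha_s=-\dot\alpha_s$. Then $\alpha_s(v_s)=\dot\alpha_s(E)=0$, so $L_{v_s}\alpha_s+\dot\alpha_s=0$. Hence the flow of $v_s$ pulls back $\alpha_s$ to $\alpha_0$ wherever it is defined. It commutes with $\R_+$ and with every group action that preserves the family.

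\subsection{K\"ahler cones and Newton-Okounkov cones}\label{section 2.2}

In this paper, a \emph{K\"ahler cone} consists of the following data:
\begin{itemize}
\item an irreducible complex affine variety $X$ of dimension $n\geqslant1$, with coordinate ring $R$;
\item a torus $S=\TT^q$ with an effective algebraic action of $S^\CC$ on $X$, and a subgroup $\CC^\times\subset S^\CC$ which defines a grading $R=\bigoplus_{k\geqslant0}R_k$ with $R_0=\CC$;
\item a continuous $S$-invariant function $\phi$ on $X$, positive away from the vertex, with $\phi(\zeta x)=|\zeta|^{2c}\phi(x)$ for some $c>0$ and all $\zeta\in\CC^\times$;
\item a non-empty, smooth, invariant, Zariski open subset $X^\circ$, not containing the vertex, on which $\phi$ is real analytic and strictly plurisubharmonic.
\end{itemize}
With $\alpha=\im\partial\phi$ we have $d\alpha=\ddb\phi$, and $X^\circ$ is a symplectic cone. The unit circle in $\CC^\times$ has moment map $c\phi$. We write $R_a$, $a\in\Z^q$, for the space of functions with $f(tx)=t^af(x)$ for $t\in S$.

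We recall the construction of \cite{Ok,LM,KK} in the form we need. Since the action is effective, there are quotients $t_1,\dots,t_q$ of weight vectors whose weights are the standard basis of $\Z^q$. Choose a weight vector $g\neq0$ of positive degree which vanishes on $X\setminus X^\circ$ and is divisible by the numerators and denominators of the $t_i$. Then
\[
X_g:=\{g\neq0\}\cong S^\CC\times D,
\]
where $D$ is a smooth affine variety of dimension $d=n-q$. Choose regular functions $z_1,\dots,z_d$ on $D$ which are local coordinates centered at some point, and $\nu\in\R_{>0}^d$ with entries linearly independent over $\mathbb Q$. Expand a non-zero $f\in R_a$ as $t^a\sum c_bz^b$, and put $\gamma(f)=(a,b)\in\Z^n$, where $b$ minimizes $\langle\nu,b\rangle$ subject to $c_b\neq0$.

The values $\gamma(f)$ form a semigroup $\Gamma$. It spans $\R^n$, because the $t_i$ and $z_i$ are quotients of weight vectors. Gaussian elimination gives
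\begin{equation}\label{count}
\dim R_a=\#\{b\mid(a,b)\in\Gamma\}.
\end{equation}
The \emph{Newton-Okounkov cone} $\cC$ is the interior of the convex cone spanned by $\Gamma$. The grading defines a primitive linear function $\deg\colon\Z^n\to\Z$, which is positive on $\cC$. Put $\Delta=\cC\cap\{\deg=1\}$. The semigroup $\Gamma$ need not be finitely generated.

\subsection{K\"ahler quotients}\label{section 2.3}

Let a compact group $H$ act unitarily on a Hermitian space $W$, with $\alpha=\im\partial|w|^2$ and moment map $\mu_H$. We use two standard results.

First, for each closed invariant subvariety $Z\subset W$, the map from $(Z\cap\mu_H\n(0))/H$ to $Z\git H=\operatorname{Spec}\CC[Z]^H$ is a homeomorphism \cite{Sch}. Second, the orbit type strata of $\mu_H\n(0)/H=W\git H$ are finitely many smooth locally closed subvarieties. The preimage of a stratum in $\mu_H\n(0)$ is a manifold which fibers over it, and the reduced symplectic form on the stratum is K\"ahler \cite{SL}, \cite[Section 2]{Sj}.

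Let $\phi$ be the function on $W\git H$ induced by $|w|^2$ on $\mu_H\n(0)$. It is the moment map of the scalar circle action. Since this action extends holomorphically to $\CC^\times$, the reduced one-form on each stratum is $\im\partial\phi$. The function $\phi$ is semi-algebraic, hence analytic on each stratum. If $Z$ is an irreducible cone, one stratum meets $Z\git H$ in a dense Zariski open set. So $Z\git H$ is a K\"ahler cone, provided it is not a point.

\section{Symplectic volumes of K\"ahler cones}\label{section3}

Throughout this section $X$ is a K\"ahler cone, with the notation of Section \ref{section 2.2}. Write $w=(t,z)=e^{x+\sqrt{-1}\theta}$ for points of $(\CC^\times)^n$. For $s\leqslant0$, the formula
\[
\varrho_s(t,z)=(t,e^{s\nu_1}z_1,\dots,e^{s\nu_d}z_d)
\]
defines an $S^\CC$-equivariant holomorphic embedding of an open set $\Omega_s\subset(\CC^\times)^n$ into $X_g$. The sets $\Omega_s$ increase to $(\CC^\times)^n$ as $s\to-\infty$.

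\subsection{A concentrating family of symplectic forms}

Enumerate $\gamma(g)+\Gamma$ as $\gamma_1,\gamma_2,\dots$ and put $\delta_j=c\gamma_j/\deg\gamma_j$. The convex cones spanned by the $\delta_j$ and by $\Gamma$ have the same closure, and therefore the same interior $\cC$.

\begin{Lem}\label{family}
There are constants $c_j>0$ and a smooth family $\phi_s$, $s\leqslant0$, of $S$-invariant strictly plurisubharmonic functions on $X_g$, with the same homogeneity as $\phi_0=\phi$, such that:
\begin{enumerate}
\item For $s$ in any compact interval, $\phi_s=C(s)\phi$ outside a fixed set with compact base, where $C$ is a positive smooth function.
\item As $s\to-\infty$, the functions $\varrho_s^*\phi_s$ converge in $C^\infty_{loc}$ to $\psi(x)=\sum_jc_je^{2\langle\delta_j,x\rangle}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose weight vectors $f_j\in gR$ with $\gamma(f_j)=\gamma_j=(a_j,b_j)$ and leading coefficient $1$. Put $f_{j,s}=e^{-s\langle\nu,b_j\rangle}f_j$. By the definition of $\gamma(f_j)$, the holomorphic functions $\varrho_s^*f_{j,s}$ converge locally uniformly to $w^{\gamma_j}$.

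Let $h$ be a smooth convex function on $[0,\infty)$ with $h(y)=1$ near $0$ and $h(y)=y$ for large $y$, and put $\mx(y_1,y_2)=y_2h(y_1/y_2)$. This function is convex, non-decreasing in each variable, and homogeneous of degree one. Hence
\[
u_{j,s}=\mx\left(|f_{j,s}|^{2c/\deg\gamma_j},\,e^s\phi\right)
\]
is plurisubharmonic on $X_g$, invariant under $S$, and has the same homogeneity as $\phi$. It equals $e^s\phi$ near the zeros of $f_j$, so it is smooth. The set $\{\phi=1\}\subset X$ is compact and $f_j$ vanishes on $X\setminus X_g$. Therefore $u_{j,s}=e^s\phi$ outside a subset of $X_g$ with compact base, locally uniformly in $s$.

The functions $\varrho_s^*\phi$ converge to $\phi(t,0)$, so $e^s\varrho_s^*\phi\to0$. It follows that $\varrho_s^*u_{j,s}\to e^{2\langle\delta_j,x\rangle}$ in $C^\infty_{loc}$. Exhaust $(\CC^\times)^n$ by compact sets $\mathcal K_j$, and choose negative numbers $s_j\to-\infty$ with $\mathcal K_j\subset\Omega_{s_j}$. By the convergence just proved, there are $c_j>0$ with
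\[
c_j\,\|\varrho_s^*u_{j,s}\|_{C^j(\mathcal K_j)}\leqslant2^{-j}\qquad\text{for all }s\leqslant s_j.
\]
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
\[
\phi_s=e^s\phi+\sum_jc_j\,\chi(s-s_j)\,u_{j,s}.
\]
For $s$ in a compact interval the sum is finite, which gives (1). The first term makes $\phi_s$ strictly plurisubharmonic. Dominated convergence gives (2).
\end{proof}

\begin{Lem}\label{model}
The map $(x,\theta)\mapsto(\frac12\nabla\psi(x),\theta)$ is an isomorphism from $((\CC^\times)^n,\im\partial\psi)$ to $(\cC\times\TT^n,\langle I,d\theta\rangle)$.
\end{Lem}

\begin{proof}
We have $\im\partial\psi=\frac12\langle\nabla\psi,d\theta\rangle$. The $\delta_j$ span $\R^n$, so the Hessian of $\psi$ is positive definite and $\nabla\psi$ is an open embedding. Its image lies in $\overline\cC$, hence in $\cC$. Conversely, each $I\in\cC$ is a finite sum $\sum_{j\in J}y_j\delta_j$, where all $y_j>0$ and the $\delta_j$, $j\in J$, span $\R^n$. Then
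\[
\psi(x)-2\langle I,x\rangle\geqslant\sum_{j\in J}\left(c_je^{2\langle\delta_j,x\rangle}-2y_j\langle\delta_j,x\rangle\right),
\]
and the right side tends to $+\infty$ as $|x|\to\infty$. At a minimum of the left side, $\frac12\nabla\psi=I$.
\end{proof}

\subsection{Passing to the limit}

Put $N=\cC\times\TT^n$ and $\alpha_N=\langle I,d\theta\rangle$, with $S$ acting on the first $q$ angles. The next lemma turns a family of approximate charts into a single chart. The device of matching nested embeddings by ambient isotopies goes back to \cite{McD}; see also \cite{PV}.

\begin{Lem}\label{limit}
There is an $S$-equivariant real analytic chart $N\to X_g$.
\end{Lem}

\begin{proof}
All maps, sets and cut-off functions below are equivariant or invariant under $\R_+\times S$.

Apply Moser's argument to $\alpha_s=\im\partial\phi_s$. By Lemma \ref{family}(1), the vector field equals $-(\dot C/C)E$ outside a set with compact base. So it integrates to diffeomorphisms $\Psi_s$ of $X_g$ with $\Psi_s^*\alpha_s=\alpha$. Using Lemma \ref{model}, regard $\iota_s=\Psi_s\n\circ\varrho_s$ as embeddings of open sets which exhaust $N$. By Lemma \ref{family}(2), $\iota_s^*\alpha\to\alpha_N$ in $C^\infty_{loc}$.

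Exhaust $N$ by open sets $N_j$ such that $\overline{N_j}$ has compact base and lies in $N_{j+1}$. The Moser vector field of the straight path from $\alpha_N$ to $\iota_s^*\alpha$ tends to zero in $C^\infty_{loc}$. Hence there is a decreasing sequence $s_j'$ such that its time-one map $g_s$ is defined on $N_{j+1}$ for all $s\leqslant s'_j$. For these $s$, the maps $e_s=\iota_s\circ g_s$ form a smooth family of embeddings of $N_{j+1}$ with $e_s^*\alpha=\alpha_N$. They do not depend on $j$, except for their domain.

For $s\in[s'_{j+1},s'_j]$, the vector field $\dot e_s\circ e_s\n$ preserves $\alpha$, so it has a homogeneous invariant Hamiltonian on $e_s(N_{j+1})$. Multiply this Hamiltonian by $\chi_j\circ e_s\n$, where $\chi_j$ equals $1$ on $N_j$ and its support has compact base and lies in $N_{j+1}$. The resulting flow is complete. It gives an automorphism $\Phi_j$ of $(X_g,\alpha)$ with $\Phi_j\circ e_{s'_{j+1}}=e_{s'_j}$ on $N_j$. Therefore the embeddings
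\[
\Phi_1\circ\dots\circ\Phi_{j-1}\circ e_{s'_j}\colon N_j\to X_g
\]
extend one another, and together they define a smooth chart $\iota\colon N\to X_g$.

It remains to make $\iota$ analytic. Write $N=\R_+\times S\times N'$ with $N'=\Delta\times\TT^d$. In the strong Whitney topology, analytic maps are dense and embeddings are open \cite[Chapter 2]{Hi}. Approximate $\iota|_{N'}$ by an analytic map and extend it equivariantly to $\iota'\colon N\to X_g$. The group $\R_+\times S$ acts freely and properly on $X_g$. For a close approximation, $\iota'$ induces an embedding of $N'$ into the quotient, so $\iota'$ is an embedding. We can also arrange that the straight path from $\alpha_N$ to $\iota'^*\alpha$ consists of symplectic cone structures, and that its Moser vector field is bounded in a complete invariant metric on $N$. This vector field is analytic and complete. The composition of $\iota'$ with its time-one map is the required chart.
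\end{proof}

\subsection{Comparing volumes}

\begin{Pro}\label{coneprop}
Every K\"ahler cone has an $S$-equivariant real analytic chart $\cC\times\TT^n\to X^\circ$ whose image has full measure, where $\cC$ is its Newton-Okounkov cone.
\end{Pro}

\begin{proof}
We show that the image $U$ of the chart in Lemma \ref{limit} has full measure. Let $P=X_g/\CC^\times$, and let $\omega_P$ be the reduced form at the level $c\phi=1$. Its pullback to $X_g$ is $c\n\ddb\log\phi$. The open subset $U/\CC^\times\subset P$ is symplectomorphic to $\Delta\times\TT^{n-1}$. Its volume is $(2\pi)^{n-1}|\Delta|$, where Lebesgue measure is normalized by the lattice $\Z^n\cap\ker\deg$. It suffices to prove that $\vol(P,\omega_P)$ is finite and does not exceed this number.

Choose a multiple $k$ of $\deg g$ such that $R_k$ generates $\bigoplus_jR_{kj}$, and a basis $\mathbf g=(g_0,\dots,g_p)$ of $R_k$ in which $g_0$ is a power of $g$. This embeds $\operatorname{Proj}R$ in $\mathbb P^p$ as a variety of some degree $\delta$, and $P$ is its open subset $\{g_0\neq0\}$. The form $\omega_{FS}=\ddb\log|\mathbf g|^2$ satisfies $\int_P\omega_{FS}^{n-1}=(2\pi)^{n-1}\delta$. For $0<\varepsilon<1$, put
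\[
u=(1-\varepsilon)\log\frac{\phi^{k/c}}{|\mathbf g|^2}+\varepsilon\log\frac{|g_0|^2}{|\mathbf g|^2},\qquad\text{so that}\quad\omega_{FS}+\ddb u=(1-\varepsilon)k\,\omega_P.
\]
The first term of $u$ is bounded, so $u$ tends to $-\infty$ at infinity in $P$. Let $h$ be a smooth convex function on $\R$ which is constant near $-\infty$ and is the identity on $[-b,\infty)$. The form $\omega_{FS}+\ddb h(u)$ is semipositive, and $h(u)$ is constant outside a compact set. Stokes' theorem gives
\[
(1-\varepsilon)^{n-1}k^{n-1}\int_{u>-b}\omega_P^{n-1}\leqslant\int_P\left(\omega_{FS}+\ddb h(u)\right)^{n-1}=(2\pi)^{n-1}\delta .
\]
Let $b\to\infty$ and then $\varepsilon\to0$. By Hilbert's theorem on the degree,
\[
\frac{\vol(P,\omega_P)}{(2\pi)^{n-1}}\leqslant\frac{\delta}{k^{n-1}(n-1)!}=\lim_{j\to\infty}\frac{\dim R_{kj}}{(kj)^{n-1}}.
\]
In particular, the open convex set $\Delta$ has finite volume, so it is bounded. By \eqref{count}, $\dim R_{kj}$ is at most the number of lattice points in $kj\overline\Delta$. Hence the limit is at most $|\Delta|$.
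\end{proof}

\section{Cotangent bundles and cross-sections as K\"ahler cones}\label{section4}

The flows of the Thimm functions are not holomorphic, so Proposition \ref{coneprop} does not apply to them directly. In this section we change the complex structure on an open dense set so that they become holomorphic. The tools are symplectic implosion and contraction \cite{GJS,HMM}.

Write points of $T^*K=K\times\kk^*$ as $(k,\xi)=(k_1k_2\n,k_2\lambda)$, with $\lambda$ in the closed chamber. The canonical one-form is
\begin{equation}\label{canonical}
\alpha=\langle\xi,k\n dk\rangle=\langle\lambda,k_1\n dk_1\rangle-\langle\lambda,k_2\n dk_2\rangle .
\end{equation}
Give $\bigoplus_i\End V_i$ the Hilbert-Schmidt norm, and consider its subsets
\[
A=\{(c_i\,k_1\Pi_ik_2\n)_i\mid c_i\in\CC,\ k_1,k_2\in K\},\qquad A_+=\{(c_i\,\Pi_ik_2\n)_i\mid c_i\in\CC,\ k_2\in K\}.
\]
Each is the image of a vector bundle over a flag variety under a proper algebraic map, so each is a closed irreducible cone. Let $T$ act on $\End V_i$ by the character $\omega_i$. Define
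\[
\kappa\colon T^*K\to A,\qquad\kappa(k_1k_2\n,k_2\lambda)=\left(\sqrt{\lambda^i}\;k_1\Pi_ik_2\n\right)_i .
\]

\begin{Lem}\label{kappa}
The map $\kappa$ is well defined, continuous, semi-algebraic, surjective and $K\times K$-equivariant. Its fibers are connected submanifolds. On each submanifold $\Sigma_\sigma=\{\lambda\in\sigma\}$ it is smooth and pulls back $\alpha$ to $\alpha$. It preserves the moment maps of $K\times K$, and it pulls back the moment map of $T$ to $\lambda$.
\end{Lem}

\begin{proof}
For $\lambda\in\sigma$, the pair $(k_1,k_2)$ is unique up to simultaneous right multiplication by $K_\sigma$, which commutes with $\Pi_i$ whenever $\lambda^i>0$. So $\kappa$ is well defined. It is continuous because the parametrization by $(k_1,k_2,\lambda)$ is proper, and smooth on $\Sigma_\sigma$ because $K\times K\times\sigma\to\Sigma_\sigma$ is a submersion. It is surjective because the phases of the $c_i$ can be absorbed by $T$. The value of $\kappa$ determines $\lambda$, the coset $k_2K_\sigma$, and, once $k_2$ is chosen, the coset $k_1[K_\sigma,K_\sigma]$. So the fibers are copies of $[K_\sigma,K_\sigma]$. For $u_i=\sqrt{\lambda^i}k_1\Pi_ik_2\n$ we have
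\[
\im\operatorname{Tr}(u_i^*du_i)=\lambda^i\langle\omega_i,k_1\n dk_1-k_2\n dk_2\rangle ,
\]
and the sum over $i$ is \eqref{canonical}. Each $K\times K$-orbit lies in some $\Sigma_\sigma$, so the moment maps agree. Finally, $|u_i|^2=\lambda^i$.
\end{proof}

Let $Y$ be a closed irreducible algebraic cone in a Hermitian space $V$. Let $H$ be a compact group which acts unitarily on $V$, preserves $Y$, and acts freely on $K$ by two-sided translations. Let $S_0\subset\UU(V)$ be a torus which preserves $Y$ and commutes with $H$. Write $\mu_H$ for the moment map on $Y_{reg}\times T^*K$, and put
\[
M=\mu_H\n(0)/H,\qquad X=(Y\times A)\git H .
\]
Then $M$ is a non-empty symplectic Nash manifold, and we assume $\dim M>0$. For $Y=\{0\}$ it is the cotangent bundle of a biquotient. If $H=K$ acts on $K$ by right translations, then $M=Y_{reg}$. By Lemma \ref{kappa} and Section \ref{section 2.3}, $\kappa$ induces a continuous semi-algebraic map $\bar\kappa\colon M\to X$.

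Let $S$ be the torus of automorphisms of $X$ generated by $T$, $S_0$ and the unit scalars of $V$. It contains the scalar circle. The zero set of $\lambda^i=|u_i|^2$ in $X$ is the subvariety $(Y\times(A\cap\{u_i=0\}))\git H$. So there is a face $\sigma$ such that $\lambda\in\sigma$ on a non-empty Zariski open subset of $X$. Let $X^\circ$ be the part of this subset which consists of smooth points of $X$, other than the vertex, which lie in the orbit type stratum that is dense in $X$ and do not lie in $(Y_{sing}\times A)\git H$. Put $M^\circ=\bar\kappa\n(X^\circ)$. The next lemma is a variant of the principal cross-section theorem of \cite{LMTW}.

\begin{Lem}\label{isolemma}
The open set $M^\circ$ has full measure in $M$, and $\bar\kappa\colon M^\circ\to X^\circ$ is a Nash diffeomorphism which preserves $\alpha$.
\end{Lem}

\begin{proof}
We first claim that if $\lambda$ takes values in a single face $\tau$ near a point $p\in M$, then $p$ is the only point in its $\bar\kappa$-fiber. This fiber is the image in $M$ of a fiber $\mathcal F$ of $\mathrm{id}\times\kappa$, and $\mathcal F$ is a connected submanifold of $\mu_H\n(0)$. By Lemma \ref{kappa}, the tangent spaces of $\mathcal F$ are symplectically orthogonal to $Y_{reg}\times\Sigma_\tau$. Near any point over $p$, the latter manifold contains $\mu_H\n(0)$, whose symplectic orthogonal is tangent to the $H$-orbits. So the map $\mathcal F\to M$ is constant near such a point. The set of points of $\mathcal F$ over $p$ is thus open and closed, which proves the claim.

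By semi-algebraicity, such points $p$ form an open dense subset of $M$. In particular $X$ is not a point, and $X^\circ$ is non-empty. The claim also shows that $\bar\kappa$ is injective on $M^\circ$. It maps $M^\circ$ onto $X^\circ$ because $\kappa$ is surjective. So $\dim M=\dim_\R X$. If $M\setminus M^\circ$ had an interior point, an open subset of $M$ would inject semi-algebraically into $X\setminus X^\circ$, which has smaller dimension. Hence $M\setminus M^\circ$ is a semi-algebraic set without interior, and it has measure zero.

Over $M^\circ$ the level set $\mu_H\n(0)$ lies in $Y_{reg}\times\Sigma_\sigma$. By Lemma \ref{kappa} and Section \ref{section 2.3}, $\bar\kappa$ is smooth on $M^\circ$ and preserves $\alpha$. A symplectic map between manifolds of equal dimension is a local diffeomorphism, so $\bar\kappa$ is a diffeomorphism onto $X^\circ$.
\end{proof}

From now on we identify $M^\circ$ with $X^\circ$. In particular, $S$ has a Nash action on $M^\circ$.

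\begin{Pro}\label{chartprop}
\begin{enumerate}
\item[(a)] The manifold $M^\circ$ has an $S$-equivariant real analytic chart of full measure. In it, $\lambda$ and the moment map of $S_0$ are linear functions of $I$.
\item[(b)] Suppose that $H$ acts on $K$ by right translations, so that $K$ acts on $M$ from the left with moment map $\mu$. Then the cross-section $M_+=M^\circ\cap\mu\n(\sigma)$ has an $S$-equivariant real analytic chart $\cC\times\TT^n$ of full measure, where $\cC$ is the Newton-Okounkov cone of $X_+=(Y\times A_+)\git H$. The group $K_\sigma$ acts on $M_+$ through $S$, and the $K$-saturation of the chart is an open subset of $M$ of full measure, of the form
\[
K\times_{K_\sigma}(\cC\times\TT^n),\qquad\alpha=\langle\lambda(I),k\n dk\rangle+\langle I,d\theta\rangle .
\]
\end{enumerate}
\end{Pro}

\begin{proof}
Part (a) follows from Lemma \ref{isolemma} and Proposition \ref{coneprop}, since $\lambda$ is the moment map of $T$.

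In (b), the set $M^\circ$ is $K$-invariant and $\mu=k_1\lambda$. So $\mu$ maps $M^\circ$ to $K\cdot\sigma\cong K/K_\sigma\times\sigma$, and $M^\circ=K\times_{K_\sigma}M_+$. The condition $k_1\in K_\sigma$ means that $\kappa$ takes its value in $A_+$. Therefore $M_+=X^\circ\cap X_+$. The variety $X_+$ is irreducible, and it is a K\"ahler cone, with the smooth locus of $X^\circ\cap X_+$ as its distinguished open set. Apply Proposition \ref{coneprop} to it. On $X_+$ the group $K_\sigma$ multiplies each non-zero component $u_i$ by a character, so it acts through $S$ and preserves the chart. The formula for $\alpha$ follows from $\langle\mu,\zeta\rangle=\alpha(\zeta_M)$.
\end{proof}

The following special case was used in the proof of the Main Theorem.

\begin{Cor}\label{paircor}
Let $L$ be a non-trivial compact simply connected group with maximal torus $T_L$. Let $K\to L$ be a homomorphism with finite kernel, and let $Z\subset L$ be a torus which commutes with its image. Then $\cB_L=L\times\ft^*_{L,+}$ has an open subset $K\times_T(\cC\times\TT^n)$ of full measure as in Proposition \ref{chartprop}(b). The tori $T_L$, $Z$ and $T$ act through homomorphisms to $\TT^n$, and $\lambda\colon\cC\to\ft_+^*$ is linear and open. The number of points of $\Gamma$ over a weight $(\lambda_L,\chi,\lambda)$ of $T_L\times Z\times T$ is the multiplicity of $V_\lambda\otimes\chi$ in the $K\times Z$-module $V_{\lambda_L}$.
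\end{Cor}

\begin{proof}
Let $V$ be the sum of the fundamental representations of $L$, with unit highest weight vectors $v_i^L$, and let $Y=\{(c_ikv_i^L)_i\mid c_i\in\CC,\ k\in L\}$. As in Lemma \ref{kappa}, the map $(k,\lambda_L)\mapsto((\lambda_L^i)^{1/2}kv_i^L)_i$ identifies $\cB_L$ with the smooth Zariski open subset of $Y$ on which all components are non-zero, and it preserves $\alpha$. The right action of $T_L$ is by scalars on the summands of $V$.

Apply Proposition \ref{chartprop}(b) with $H=K$ and with $S_0$ the image of $T_L\times Z$. Each $\lambda_L^i$ is a non-zero, non-negative linear function on the open cone $\cC$. So it is positive, and the chart lies in $\cB_L$. The moment map $\cB_L\to\mathfrak l^*\to\kk^*$ is open, so $\sigma=\ft_+^*$ and $\lambda$ is open. Finally, $\CC[Y]=\bigoplus V_{\lambda_L}^*$ and $\CC[A_+]=\bigoplus V_\lambda$. Hence $\CC[X_+]=\bigoplus(V_{\lambda_L}^*\otimes V_\lambda)^K$, and the count follows from \eqref{count}.
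\end{proof}

Proposition \ref{chartprop} also applies to compact manifolds. It shows that a projective Hamiltonian action becomes multiplicity-free on an open dense set after a commuting torus action is added.

\begin{Cor}\label{projective}
Let $V$ be a unitary representation of $K$, and let $P\subset\mathbb P(V)$ be a smooth connected invariant projective variety with the Fubini-Study form. Then $P$ has an invariant open subset of full measure of the form $K\times_{K_\sigma}(\Delta\times\TT^d)$. Here $\Delta\subset\R^d$ is open and convex, and $\Delta\times\TT^d$ is an open subset of the cross-section $\mu\n(\sigma)$ with symplectic form $\sum dI_i\wedge d\theta_i$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{chartprop}(b) to the affine cone over $P$ with $H=K$, and reduce by the unit scalars of $V$.
\end{proof}

\begin{Rmk}
Some hypothesis of an algebraic or K\"ahler nature is needed for results of this kind. If a Hamiltonian circle action extends to action-angle coordinates of full measure with convex image, then its Duistermaat-Heckman measure is log-concave by the Brunn-Minkowski inequality. This fails for Karshon's compact example \cite{Kar}.
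\end{Rmk}

\section{Algebraic action-angle coordinates}\label{section5}

The goal of this section is to approximate charts by Nash charts. Moser's argument cannot be used, since flows of algebraic vector fields are transcendental. We follow the idea of Jacobi's complete integrals: given enough explicit isotropic submanifolds, the differential equation $e^*\alpha=0$ can be solved by the implicit function theorem.

A symplectic cone $M$ is of \emph{cotangent type} if it is a Nash manifold with a Nash local diffeomorphism to $T^*B\setminus0$ which preserves $\alpha$, for some Nash submanifold $B$ of a Euclidean space. The preimage $W\subset M$ of the unit cotangent bundle has the contact form $\alpha$.

\begin{Ex}\label{cotex}
The cones $\cC'\times\TT^n\subset T^*\TT^n$, with $\cC'$ polyhedral, are of cotangent type. This class is closed under products and under changing the sign of $\alpha$. Let $K^\tau$ be the fixed group of a Chevalley involution of $K$, which acts by $-1$ on $\ft$. Its Lie algebra $\kk^\tau$ is spanned by one vector from each real root plane, and it is annihilated by $\ft^*$. The map
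\[
\cB_K\to K\times_{K^\tau}(\kk^\tau)^\perp=T^*(K/K^\tau),\qquad(k,\lambda)\mapsto[k,\lambda],
\]
preserves $\alpha$, and both sides have dimension $2(r+m)$. So $\cB_K$ is of cotangent type.
\end{Ex}

\begin{Lem}\label{jacobi}
Let $W$ be as above and let $G\colon W\to\R^p$ be a Nash map. Let $\Lambda$ be a Nash manifold with a Nash frame $\partial_1,\dots,\partial_d$, and let $e\colon\Lambda\to W$ be a smooth map with
\begin{equation}\label{equations}
e^*\alpha=0,\qquad G\circ e=0 .
\end{equation}
Define $u_1,\dots,u_{d+p}\in\ker\alpha$ along $e$ by $u_j=de(\partial_j)$ for $j\leqslant d$, and by $dG_i=d\alpha(\cdot,u_{d+i})$ on $\ker\alpha$. Assume that these vectors are linearly independent and span an isotropic subspace at every point. Then, near any compact subset of $\Lambda$, the map $e$ is a $C^\infty$-limit of Nash solutions of \eqref{equations}.
\end{Lem}

\begin{proof}
Put $k=d+p$. Let $\mathcal P$ be the Nash manifold of pairs $(w,\ell)$, where $w\in W$ and $\ell\colon\R^k\to\ker\alpha_w$ is linear and injective with isotropic image. We first attach an isotropic germ to each such pair.

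Suppose that $w$ lies over the unit covector $\xi$ at $b\in B$. Orthogonal projection to $T_bB=\R\xi\oplus\xi^\perp$ gives coordinates $(y_0,y)$ on $B$ centered at $b$. They extend to coordinates $(y_0,y,\eta)\in\R\times\xi^\perp\times\xi^\perp$ on $W$, centered at $w$, in which the contact structure is $dy_0=\langle\eta,dy\rangle$. These coordinates are Nash in all variables, including $w$. Write $\ell(v)=(0,y(v),\eta(v))$ and put
\[
\mathcal E(w,\ell,v)=\left(\tfrac12\langle\eta(v),y(v)\rangle,\ y(v),\ \eta(v)\right).
\]
This is a Nash map to $W$, defined near $\mathcal P\times\{0\}$. For fixed $(w,\ell)$ it has value $w$ and derivative $\ell$ at $v=0$. It pulls back $\alpha$ to zero, because the image of $\ell$ is isotropic.

Choose a smooth complex structure $J$ on $\ker\alpha$ which is compatible with $d\alpha$. Define a smooth map $\Theta\colon\Lambda\to\mathcal P$ by $\Theta=(e,(Ju_1,\dots,Ju_k))$, and put $F(x,v)=\mathcal E(\Theta(x),v)$. The form $F^*\alpha$ has no $dv$-components. Consider
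\[
\Phi(x,v)=\left(F^*\alpha(\partial_1),\dots,F^*\alpha(\partial_d),\ G\circ F\right)\in\R^k .
\]
We have $\Phi(x,0)=0$ and
\[
\frac{\partial\Phi_j}{\partial v_i}(x,0)=d\alpha(Ju_i,u_j).
\]
Up to sign this is a Gram matrix, so it is invertible.

Now replace $\Theta$ by a close Nash approximation $\Theta'$, and define $F'$ and $\Phi'$ in the same way. By the implicit function theorem, the equation $\Phi'(x,v)=0$ has a unique small solution $v(x)$, which is Nash and $C^\infty$-small. Put $e'(x)=F'(x,v(x))$. The form $F'^*\alpha$ still has no $dv$-components, so $e'$ satisfies \eqref{equations}.
\end{proof}

\begin{Pro}\label{nashprop}
Let $M$ be of cotangent type, with a Nash action of $K\times S$ which preserves $\alpha$, where $S$ is a torus. Assume that the moment map $\mu$ of $K$ takes values in $K\cdot\sigma$ for a single face $\sigma$. Let $\iota\colon\cC\times\TT^n\to M_+=\mu\n(\sigma)$ be a chart which is $S$-equivariant for a splitting $\TT^n=S\times\TT^{n-q}$. Let $\cC'$ be an open convex polyhedral cone with $\overline{\cC'}\subset\cC\cup\{0\}$. Then $\iota|_{\cC'\times\TT^n}$ is a $C^\infty$-limit of $S$-equivariant Nash charts of $M_+$.
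\end{Pro}

\begin{proof}
Shrinking $\cC$, we may assume that it is polyhedral and has a bounded affine slice $\Delta$. Put $N=\cC\times\TT^n$ and $\Lambda=\Delta\times\TT^{n-q}$, so that $N=\R_+\times S\times\Lambda$. The cone $(N\times M,\alpha-\alpha_N)$ is of cotangent type. Let $W$ be its unit level, and let $e(x)\in W$ be the point on the ray through $(x,\iota(x))$, for $x\in\Lambda$.

Choose a basis $\zeta_i$ of a complement of $\kk^\tau\cap\kk_\sigma$ in $\kk^\tau$. Let the components of $G$ be the functions $\langle\mu,\zeta_i\rangle$ and the components of the moment map of the diagonal action of $S$. Then $e$ satisfies \eqref{equations}. Modulo $E$, the vectors $u_{d+i}$ of Lemma \ref{jacobi} are the vector fields of the $\zeta_i$ on $M$ and the generators of the diagonal action.

The hypotheses of that lemma hold. Indeed, $E$, the vectors $de(\partial_j)$ and the generators of $S$ project to a basis of $TN$. The vector fields of the $\zeta_i$ project to zero, and they are independent because the vectors $\zeta_i\cdot\mu$ are independent. The span is isotropic because $e$ satisfies \eqref{equations}, the actions of $S$ and $K$ commute, and $\sigma$ annihilates $\kk^\tau$. We obtain a Nash solution $e'=(e_1',e_2')$ of \eqref{equations}, close to $e$ on an arbitrarily large compact subset of $\Lambda$.

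The number of the $\zeta_i$ is $\frac12\dim K/K_\sigma$, which is also the dimension of $K^\tau\cdot\lambda$ for $\lambda\in\sigma$. So near $\sigma$ the equations $\langle\cdot,\zeta_i\rangle=0$ cut out exactly $K^\tau\cdot\sigma$ in $K\cdot\sigma$. Using a local Nash section of $K^\tau\to K^\tau/(K^\tau\cap K_\sigma)$, write $e_2'=k\cdot f$, where $k$ is a Nash map to $K^\tau$ close to the identity and $f$ is a Nash map to $M_+$. Since $\langle\mu\circ f,k\n dk\rangle=0$, we have
\[
f^*\alpha=e_2'^*\alpha=e_1'^*\alpha_N .
\]
Moreover, the moment maps of $S$ take the same values on $f$ and on $e_1'$.

Extend $e_1'$ and $f$ to $\R_+\times S$-equivariant maps $\tilde e_1$ and $\tilde f$ on $\R_+\times S\times\Lambda$, wherever they are defined. The last two statements give $\tilde f^*\alpha=\tilde e_1^*\alpha_N$. For the unperturbed map $e$, the extension $\tilde e_1$ is a diffeomorphism onto $N$ and $\tilde f\circ\tilde e_1\n=\iota$. Hence, for a close approximation, $\tilde f\circ\tilde e_1\n$ is defined on $\cC'\times\TT^n$ and is an embedding close to $\iota$. It is the required Nash chart.
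\end{proof}

\begin{Rmk}
Propositions \ref{chartprop}(b) and \ref{nashprop} apply to $T^*(K/H)$ with the left action of $K$. They give a complete commuting family of $K$-invariant real algebraic functions with periodic flows, defined on an invariant open cone whose complement has arbitrarily small measure in the unit codisc bundle. The conjecture of \cite{BJ2} asks for a complete commuting family of $K$-invariant polynomials. Its analogue for real algebraic functions therefore holds for every closed subgroup $H$.
\end{Rmk}

\end{document}
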